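\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Smed}{S^{\mathbf{med}}}

\begin{document}

\title[Resurgence and strange identities]{Resurgence and strange identities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Crew, Fantini, Goswami, Osburn and Wheeler on the resurgence and median resummation of Habiro elements which satisfy a strange identity. The two lateral Borel sums are integrals of a theta function against $(1-t)^{-3/2}$, and the substitution $t\mapsto 1/t$ exchanges their sum and their difference. This identifies the median sum and also yields its radial limits and its natural boundary.
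\end{abstract}

\maketitle

\section{Introduction}

\'Ecalle's theory of resurgence \cite{ecalle} attaches analytic functions to divergent series. Costin and Garoufalidis \cite{cg} proposed using it to recover the Kashaev invariant of a knot, at every root of unity, from a single expansion at $q=1$. Crew, Fantini, Goswami, Osburn and Wheeler \cite{cfgow} proved a general theorem in this direction for series which satisfy a strange identity. The purpose of this paper is to give a simpler proof of that theorem.

We begin with the definitions. The Borel transform of $\mathcal{F}(x)=\sum_{n\geq 0}a_nx^{-n}$ is
\[
G(p):=\sum_{n=1}^{\infty}a_n\frac{p^{n-1}}{(n-1)!}.
\]
It is \textit{resurgent} if it converges near $0$ and is endlessly continuable. This holds, in particular, if it continues analytically along every path which avoids a fixed closed discrete set. When that set lies in $\R_{>0}$, the lateral and median resummations are
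\[
S^{\pm}(x):=a_0+\int_{\gamma_\pm}e^{-px}G(p)\,dp,\qquad \Smed(x):=\frac12\bigl(S^+(x)+S^-(x)\bigr),
\]
where $\gamma_+$ (respectively, $\gamma_-$) runs from $0$ to $+\infty$ above (respectively, below) the singularities. Throughout, fractional powers take their principal values.

Let $(q)_n:=(1-q)\cdots(1-q^n)$. An element of the Habiro ring $\mathcal{H}:=\varprojlim_n\Z[q]/\langle (q)_n\rangle$ has a Taylor expansion at each root of unity \cite{habiro}. The Kashaev invariant of a knot $K$ is such an element $\Phi_K(q)$ \cite{hl}. Up to normalizing prefactors, the conjecture in \cite{cg} reads as follows.

\begin{conjecture}\label{conj}
The Borel transform of $\Phi_K(e^{-1/x})$ is resurgent. The median resummation is analytic for $\Re(x)>0$, has the imaginary axis as natural boundary and has radial limits on $\frac{1}{2\pi i}\Q$. For $0\neq\alpha\in\Q$, the limit at $-\frac{1}{2\pi i\alpha}$ is $\Phi_K(e^{2\pi i\alpha})$.
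\end{conjecture}

We use the notation of \cite{cfgow}. Fix integers $a\geq0$, $b>0$, $M$, $k_1$, $k_2$ with $0<k_1<k_2<\frac M2$, and a real number $c\neq0$. Put
\begin{equation}\label{f}
f(n):=\begin{cases}c&\text{if $n\equiv\pm k_1\pmod M$,}\\ -c&\text{if $n\equiv\pm k_2\pmod M$,}\\ 0&\text{otherwise}\end{cases}
\end{equation}
and
\[
\tilde f(\ell):=(-1)^\ell\sin\Bigl(\frac{(k_2-k_1)\ell\pi}{M}\Bigr)\sin\Bigl(\frac{(M-k_1-k_2)\ell\pi}{M}\Bigr).
\]
For a periodic function $g$, $\nu\in\{0,1\}$ and $\Im(\tau)>0$, let
\[
\theta^{(\nu)}_{a,b,g}(\tau):=\sum_{n=0}^\infty n^\nu g(n)e^{2\pi i\tau(n^2-a)/b}.
\]
At a rational point $\alpha$, this symbol denotes the limit along $\tau=\alpha+i\epsilon$, $\epsilon\to0^+$. An element $\Phi_f\in\mathcal{H}$ satisfies the \textit{strange identity}
\begin{equation}\label{strange}
\Phi_f(e^{2\pi i\tau})\ \text{``$=$''}\ \theta^{(1)}_{a,b,f}(\tau)
\end{equation}
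if, for each $\alpha\in\Q$, the Taylor series in $\epsilon$ of the left side is the asymptotic expansion of the right side. The prototype is Zagier's identity for $\sum_{n\geq0}(q)_n$ \cite{zagier}, which corresponds to the trefoil. When \eqref{strange} holds, $e^{-\frac{a}{bx}}\Phi_f(e^{-\frac1x})$ is the series
\begin{equation}\label{F}
\mathcal{F}_f(x):=\sum_{n=0}^\infty a_nx^{-n},\qquad a_n:=\frac{(-1)^{n+1}M^{2n+1}}{(2n+2)\,n!\,b^n}\sum_{m=1}^Mf(m)B_{2n+2}\Bigl(\frac mM\Bigr),
\end{equation}
where $B_k$ is the $k$th Bernoulli polynomial. As in \cite{cfgow}, the theorem is stated for this explicit series. We write $G_f$, $S_f^\pm$ and $\Smed_f$ for its Borel transform and resummations.

\begin{theorem}[{\cite[Theorem 1.2]{cfgow}}]\label{main}
Let $f$ be as in \eqref{f} and suppose that \eqref{strange} holds.
\begin{itemize}
\item[(1)] $G_f(p)$ is resurgent.
\item[(2)] $\Smed_f(x)$ is analytic for $\Re(x)>0$, the imaginary axis is its natural boundary, and it has a radial limit at each point of $\frac1{2\pi i}\Q$.
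\item[(3)] For $0\neq\alpha\in\Q$, the radial limit at $-\frac1{2\pi i\alpha}$ is
\begin{equation}\label{formula}
\begin{aligned}
\Smed_f\Bigl(-\frac1{2\pi i\alpha}\Bigr)&=\frac{cbe^{\pi i/4}}{M\pi(i\alpha)^{3/2}}\int_0^{+i\infty}\frac{\theta^{(0)}_{0,4M^2,\tilde f}(bp)}{\bigl(\frac1\alpha+p\bigr)^{3/2}}\,dp\\
&\qquad+\Bigl(\frac b{i\alpha}\Bigr)^{3/2}\frac{\sqrt2c}{M^2}\,\theta^{(1)}_{0,4M^2,\tilde f}\Bigl(-\frac b\alpha\Bigr).
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

Our proof quotes three classical formulas: the Fourier series of the Bernoulli polynomials, Hankel's integral and Jacobi's inversion formula. It shows that the limits are even non-tangential. Its central step is the identity
\begin{equation}\label{key}
\Smed_f(x)=\sum_{n=1}^\infty nf(n)e^{-\frac{n^2}{bx}},\qquad \Re(x)>0.
\end{equation}

\begin{remark}\label{credit}
The identity \eqref{key} is not new. It is a case of a result of Han, Li, Sauzin and Sun \cite[Theorem 3]{hlss}. Results of the same type for Eichler integrals of modular forms of half-integral weight are due to McSpirit and Rolen \cite{mr} and to Cheng, Coman, Fantini and Rella \cite{ccfr}. The expression of the lateral sums as integrals of a theta function goes back to \cite{cg} and is also used in \cite{cfgow}. The idea of writing a false theta function as a holomorphic Eichler integral and changing variables under the integral is known from work of Bringmann and Nazaroglu \cite{bn}; see also \cite{bkmn}. Lemma \ref{jump} below is a version of it. Our contribution is to derive all of (2) and (3) from this one lemma. We compare the proofs in Section \ref{sec:remarks}.
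\end{remark}

We record two by-products. The first shows exactly what the strange identity is needed for. The criterion in it also appears in \cite[Remark 3.2]{hlss}.

\begin{theorem}\label{main2}
Let $f$ be as in \eqref{f}, and do not assume \eqref{strange}. Then $G_f$ is resurgent, \eqref{key} holds and the imaginary axis is the natural boundary of $\Smed_f$. For $0\neq\alpha\in\Q$, there is a finite radial limit at $-\frac1{2\pi i\alpha}$ if and only if the periodic function $f(n)e^{2\pi i\alpha n^2/b}$ has mean value zero. In that case, the limit is $\theta^{(1)}_{0,b,f}(\alpha)$ and \eqref{formula} holds.
\end{theorem}

The second evaluates the limits in the cases relevant to Conjecture \ref{conj}. Its part (2) is \cite[Theorem 1.4]{cfgow}.

\begin{corollary}\label{cor}
Let $0\neq\alpha\in\Q$.
\begin{itemize}
\item[(1)] If \eqref{strange} holds, then $\Smed_f\bigl(-\frac1{2\pi i\alpha}\bigr)=e^{2\pi ia\alpha/b}\,\Phi_f(e^{2\pi i\alpha})$.
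\item[(2)] Let $s$ and $t$ be coprime, $0<n<s$, $0<m<t$ and $b=4st$. Let $\chi$ be $1$ on the classes $\pm(nt-ms)$ modulo $2st$, $-1$ on the classes $\pm(nt+ms)$ and $0$ elsewhere. Then $\Smed_\chi\bigl(-\frac1{2\pi i\alpha}\bigr)=\theta^{(1)}_{0,4st,\chi}(\alpha)$.
\end{itemize}
\end{corollary}

Section \ref{sec:main} contains the whole proof of Theorem \ref{main}. Theorem \ref{main2} and Corollary \ref{cor} are deduced in Section \ref{sec:cor}, and Section \ref{sec:remarks} relates the argument to the earlier ones.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $g:\Z\to\C$ be an even function with a chosen period $N$. Its discrete Fourier transform
\[
\hat g(\ell):=\frac1{\sqrt N}\sum_{m=1}^Ng(m)\cos\Bigl(\frac{2\pi\ell m}{N}\Bigr)
\]
is also even with period $N$. For $\Re(z)>0$, set
\[
\vartheta_g(z):=\sum_{n\in\Z}g(n)e^{-\pi n^2z/N},\qquad\Theta_g(z):=\sum_{n=1}^\infty ng(n)e^{-\pi n^2z/N}.
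\]
Jacobi's inversion formula \cite[\S20.7(viii)]{dlmf}, applied to each residue class modulo $N$, reads
\begin{equation}\label{jacobi}
\vartheta_{\hat g}(1/z)=z^{1/2}\vartheta_g(z).
\end{equation}
Define
\[
I_g^\pm(z):=-\frac{z\sqrt N}{4\pi}\int_{L_\pm}\frac{\vartheta_g(zt)}{(1-t)^{3/2}}\,dt,
\]
where $L_\pm$ is a ray from $0$ to $\infty$ on which $\pm\Im(t)>0$ and $\Re(zt)>0$. Since $\sum_{n\in\Z}e^{-n^2y}=O(1+y^{-1/2})$ for $y>0$, the integral converges absolutely and may be computed termwise. By Cauchy's theorem, it does not depend on the ray. We will twice use the rule
\begin{equation}\label{sign}
(-w)^{3/2}=\pm i\,w^{3/2}\qquad\text{for }\pm\Im(w)>0.
\end{equation}

\begin{lemma}\label{jump}
For $\Re(z)>0$, we have
\begin{align}
\tfrac12\bigl(I_g^+(z)-I_g^-(z)\bigr)&=-iz^{3/2}\,\Theta_g(z),\label{diff}\\
\tfrac12\bigl(I_{\hat g}^+(z)+I_{\hat g}^-(z)\bigr)&=\Theta_g(1/z).\label{sum}
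\end{align}
\end{lemma}

\begin{proof}
Let $w=\pi n^2z/N$. Hankel's integral for $1/\Gamma$ \cite[(5.9.2)]{dlmf}, in the variable $1-t$, gives
\[
\Bigl(\int_{L_+}-\int_{L_-}\Bigr)\frac{e^{-wt}}{(1-t)^{3/2}}\,dt=\frac{2\pi i}{\Gamma(3/2)}\,w^{1/2}e^{-w}=4\pi i\,|n|\Bigl(\frac zN\Bigr)^{1/2}e^{-w}.
\]
This is also true for $n=0$, when both integrals equal $-2$. Multiplying by $g(n)$ and summing over $n\in\Z$ gives \eqref{diff}.

Now substitute $t=1/v$ in $I_{\hat g}^\pm(z)$. Then $v$ runs over a ray which is admissible for $I_g^\mp(1/z)$. By \eqref{jacobi} and \eqref{sign},
\[
\vartheta_{\hat g}(z/v)=\frac{v^{1/2}}{z^{1/2}}\,\vartheta_g(v/z),\qquad\Bigl(1-\frac1v\Bigr)^{3/2}=\frac{(v-1)^{3/2}}{v^{3/2}}=\pm i\,\frac{(1-v)^{3/2}}{v^{3/2}}.
\]
The powers of $v$ cancel the Jacobian $v^{-2}$, and so
\[
I_{\hat g}^\pm(z)=\mp iz^{3/2}I_g^\mp(1/z).
\]
Thus \eqref{sum} follows from \eqref{diff} at $1/z$.
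\end{proof}

The boundary behavior of $\Theta_g$ can be read off from \eqref{sum}. Put
\[
\beta_k:=\frac32\cdot\frac52\cdots\frac{2k+1}2=\frac{(2k+1)!}{4^kk!},\qquad\text{so that}\qquad(1-t)^{-3/2}=\sum_{k=0}^\infty\beta_k\frac{t^k}{k!}.
\]

\begin{lemma}\label{boundary}
Suppose that $g$ is not constant. As $w\to0$ in a sector $|\arg w|\leq\phi<\frac\pi2$, the function $\Theta_g(w)$ has a finite limit if $\hat g(0)=0$ and tends to $\infty$ otherwise. In neither case does it extend analytically to $w=0$.
\end{lemma}

\begin{proof}
Fix $\psi$ with $\phi<\psi<\frac\pi2$. In \eqref{sum}, take $z=1/w$, separate the constant term of $\vartheta_{\hat g}$ and put $t=wu$. This gives
\[
\Theta_g(w)=\frac{\sqrt N\,\hat g(0)}{2\pi w}-\frac{\sqrt N}{8\pi}R(w),\qquad R(w):=\sum_\pm\int_0^{e^{\pm i\psi}\infty}\frac{\vartheta_{\hat g}(u)-\hat g(0)}{(1-wu)^{3/2}}\,du.
\]
The numerator is $O(|u|^{-1/2})$ at $0$ and decays exponentially at $\infty$, while $|1-wu|\geq\sin(\psi-\phi)$. By dominated convergence, for each $k\geq0$,
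\begin{equation}\label{taylor}
\lim_{w\to0}\frac{R^{(k)}(w)}{k!}=4\beta_k\sum_{\ell=1}^\infty\hat g(\ell)\Bigl(\frac N{\pi\ell^2}\Bigr)^{k+1}.
\end{equation}
The case $k=0$ proves the first claim. If $\Theta_g$ were analytic at $0$, then $\hat g(0)=0$ and $R$ would be analytic at $0$ with Taylor coefficients \eqref{taylor}. As $g$ is not constant, there is a least $\ell\geq1$ with $\hat g(\ell)\neq0$, and the sum in \eqref{taylor} is asymptotic to its $\ell$th term as $k\to\infty$. Since $\beta_k\geq k!$, the Taylor series would have radius of convergence zero, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We give $f$ the period $M$. Then
\begin{equation}\label{fhat}
\hat f(\ell)=\frac{2c}{\sqrt M}\Bigl(\cos\frac{2\pi k_1\ell}M-\cos\frac{2\pi k_2\ell}M\Bigr)=-\frac{4c}{\sqrt M}\,\tilde f(\ell),
\end{equation}
and in particular $\hat f(0)=0$. Write $\lambda_\ell:=b\pi^2\ell^2/M^2$.

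\smallskip
\textit{Part} (1). Insert the Fourier series \cite[(24.8.1)]{dlmf}
\[
B_{2n+2}(y)=(-1)^n\frac{2\,(2n+2)!}{(2\pi)^{2n+2}}\sum_{\ell=1}^\infty\frac{\cos(2\pi\ell y)}{\ell^{2n+2}},\qquad0\leq y\leq1,
\]
into \eqref{F}. We obtain $a_n=-\frac{b\beta_n}{2\sqrt M}\sum_{\ell\geq1}\hat f(\ell)\lambda_\ell^{-n-1}$. Hence $G_f=H'$ where, for $|p|<\lambda_1$,
\begin{equation}\label{H}
H(p):=\sum_{n=0}^\infty a_n\frac{p^n}{n!}=-\frac b{2\sqrt M}\sum_{\ell=1}^\infty\frac{\hat f(\ell)}{\lambda_\ell}\Bigl(1-\frac p{\lambda_\ell}\Bigr)^{-3/2}.
\end{equation}
On any disc $|p|<r$, the terms with $\lambda_\ell>2r$ converge uniformly to a holomorphic function. The finitely many other terms are singular only at their points $\lambda_\ell$. So $H$ and $G_f$ continue along every path in $\C\setminus\{\lambda_1,\lambda_2,\dots\}$.

\smallskip
\textit{Part} (2). Let $\Re(x)>0$ and $z:=\pi bx/M$, so that $\lambda_\ell x=\pi\ell^2z/M$. If $|p-\lambda_\ell|\geq\delta$, then $|1-p/\lambda_\ell|^{-1}\leq1+|p|/\delta$. Thus $H$ and $H'$ grow at most polynomially away from the singularities, and we may replace $\gamma_\pm$ by $L_\pm$. Integrate by parts and put $p=\lambda_\ell t$ in the $\ell$th term of \eqref{H} to get
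\begin{equation}\label{lateral}
S_f^\pm(x)=x\int_{L_\pm}e^{-px}H(p)\,dp=-\frac{bx}{2\sqrt M}\sum_{\ell=1}^\infty\int_{L_\pm}\frac{\hat f(\ell)e^{-\lambda_\ell xt}}{(1-t)^{3/2}}\,dt=I^\pm_{\hat f}(z).
\end{equation}
By \eqref{sum}, $\Smed_f(x)=\Theta_f(1/z)$, which is \eqref{key}. In particular, $\Smed_f$ is analytic for $\Re(x)>0$ and has non-tangential limit $0$ at $x=0$.

The other points of $\frac1{2\pi i}\Q$ are $x_\alpha:=-\frac1{2\pi i\alpha}$ with $0\neq\alpha\in\Q$. The function $g(n):=f(n)e^{2\pi i\alpha n^2/b}$ is even and has some period $N$. It is not constant, as $g(0)=0\neq g(k_1)$. By \eqref{key},
\begin{equation}\label{twist}
\Smed_f(x)=\Theta_g(w)=\theta^{(1)}_{0,b,f}\Bigl(\alpha+\frac{ibw}{2N}\Bigr),\qquad w:=\frac N{\pi b}\Bigl(\frac1x-\frac1{x_\alpha}\Bigr).
\end{equation}
The M\"obius map $x\mapsto w$ preserves the right half-plane, sends $x_\alpha$ to $0$ and preserves non-tangential approach. By Lemma \ref{boundary}, $\Smed_f$ extends analytically to no $x_\alpha$. These points are dense in the imaginary axis, which is therefore the natural boundary.

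By \eqref{strange}, the third expression in \eqref{twist} stays bounded as $w\to0^+$ along the real axis. So Lemma \ref{boundary} forces $\hat g(0)=0$, and $\Smed_f$ has a finite non-tangential limit at $x_\alpha$.

\smallskip
\textit{Part} (3). Suppose also that $\pm\Im(x)>0$. By \eqref{lateral}, \eqref{diff} and \eqref{sign},
\[
\Smed_f(x)=I^\mp_{\hat f}(z)\pm\tfrac12\bigl(I^+_{\hat f}(z)-I^-_{\hat f}(z)\bigr)=I^\mp_{\hat f}(z)-(-z)^{3/2}\,\Theta_{\hat f}(z).
\]
Take for $L_\mp$ the ray on which $xt>0$, and put $p=2\pi ixt$. By \eqref{fhat}, the last equation becomes
\begin{equation}\label{interior}
\Smed_f(x)=\frac{cb}{iM\pi}\int_0^{+i\infty}\frac{\theta^{(0)}_{0,4M^2,\tilde f}(bp)}{\bigl(1-\frac p{2\pi ix}\bigr)^{3/2}}\,dp+(-2\pi bx)^{3/2}\frac{\sqrt2c}{M^2}\,\theta^{(1)}_{0,4M^2,\tilde f}(2\pi ibx).
\end{equation}
Let $x=x_\alpha+\epsilon$ with $\epsilon\to0^+$. In the integral, the numerator is absolutely integrable, and the denominator stays uniformly away from $0$ and tends to $(1+\alpha p)^{3/2}$. So we may pass to the limit under the integral sign. The left side converges by (2), and hence the limit $\theta^{(1)}_{0,4M^2,\tilde f}(-b/\alpha)$ exists. Finally, for $p\in i\R_{>0}$ and either sign of $\alpha$, we have $\arg(i\alpha)+\arg(\frac1\alpha+p)=\frac\pi2+\arg(1+\alpha p)$, so that
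\[
\frac1{i\,(1+\alpha p)^{3/2}}=\frac{e^{\pi i/4}}{(i\alpha)^{3/2}\bigl(\frac1\alpha+p\bigr)^{3/2}}.
\]
As $-2\pi bx_\alpha=b/(i\alpha)$, the limit of \eqref{interior} is \eqref{formula}.
\end{proof}

\section{Proof of Theorem \ref{main2} and Corollary \ref{cor}}\label{sec:cor}

\begin{proof}[Proof of Theorem \ref{main2}]
In Section \ref{sec:main}, \eqref{strange} served only to show that $\hat g(0)=0$ for $g(n)=f(n)e^{2\pi i\alpha n^2/b}$. This condition says that $g$ has mean value zero. By Lemma \ref{boundary} and \eqref{twist}, it is equivalent to the existence of a finite radial limit at $x_\alpha$. When it holds, the limit is non-tangential, so it can be computed along $w>0$ in \eqref{twist} and equals $\theta^{(1)}_{0,b,f}(\alpha)$. The proof of \eqref{formula} then applies unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from Theorems \ref{main} and \ref{main2}, since
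\[
\theta^{(1)}_{0,b,f}(\alpha)=e^{2\pi ia\alpha/b}\,\theta^{(1)}_{a,b,f}(\alpha)=e^{2\pi ia\alpha/b}\,\Phi_f(e^{2\pi i\alpha}).
\]

For (2), note that $\chi$ has the form \eqref{f} with $c=1$, $M=2st$, $k_1=|nt-ms|$ and $k_2=\min(nt+ms,\,2st-nt-ms)$. Write $\alpha=h/r$ with $r>0$, and let $N=4str$. By Theorem \ref{main2}, it is enough to show that $g(k)=\chi(k)e^{2\pi ihk^2/N}$ sums to zero modulo $N$.

Factor $N=N_1N_2$, where $N_2$ is the largest divisor of $N$ composed of primes dividing $t$. Choose $u$ with $u\equiv1\pmod{N_1}$ and $u\equiv-1\pmod{N_2}$. Then $u^2\equiv1\pmod N$, $u$ is odd, $2s\mid u-1$ and $2t\mid u+1$. Hence $u(nt\pm ms)\equiv nt\mp ms\pmod{2st}$, and so $g(uk)=-g(k)$ for all $k$. Since $k\mapsto uk$ permutes the residues modulo $N$, the sum vanishes.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The proof in \cite{cfgow}, which follows \cite{cg}, obtains $G_f$ from a trigonometric generating function, a Hadamard product and a residue computation on expanding contours. Here \eqref{H} comes from the binomial series. The error function expansion of the median sum is replaced by \eqref{key}. The asymptotics of partial theta series, quoted there from \cite{akl}, are replaced by Lemma \ref{boundary}. That lemma also proves the assertion about the natural boundary, for which \cite{cfgow} gives no separate argument.

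The closest alternative is \cite{hlss}, which treats all weights and parities. It reaches \eqref{key} through a Laplace representation of a meromorphic generating function, and gets resurgence from the stability of endless continuation under convolution. For unary theta series, \cite[Section 4.4.2]{ccfr} matches a period integral with the Borel sum through an exchange of integrations and a partial fraction expansion. In our proof, the single integral $I_g^\pm$ is at once the Borel sum, the period integral in \eqref{formula} and the source of the boundary asymptotics. No second representation has to be constructed or compared with it, and no general theorem on resurgent functions is used.

Some hypothesis is necessary for the radial limits in Theorem \ref{main}, so \cite[Remark 1.3]{cfgow}, on dropping \eqref{strange}, should not be read as covering them. For $M=5$, $k_1=1$, $k_2=2$ and $\alpha=b/5$, we have
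\[
\sum_{n=1}^5f(n)e^{2\pi in^2/5}=4ic\sin\frac{2\pi}5\neq0.
\]
Thus $\Smed_f(x)\to\infty$ as $x\to x_\alpha$ radially, and this $f$ admits no strange identity.

Finally, Chicharro Gordo \cite{chicharro} has recently proved a strange identity for every positive torus knot and deduced Conjecture \ref{conj} for these knots from \cite[Theorems 1.2 and 1.4]{cfgow}. Theorem \ref{main} and Corollary \ref{cor} supply both of these inputs.

\begin{thebibliography}{99}

\bibitem{akl} S. Ahlgren, B. Kim and J. Lovejoy, \emph{Dissections of strange $q$-series}, Ann. Comb. \textbf{23} (2019), 427--442.

\bibitem{bkmn} K. Bringmann, J. Kaszian, A. Milas and C. Nazaroglu, \emph{Higher depth false modular forms}, arXiv:2109.00394.

\bibitem{bn} K. Bringmann and C. Nazaroglu, \emph{A framework for modular properties of false theta functions}, Res. Math. Sci. \textbf{6} (2019), arXiv:1904.05377.

\bibitem{ccfr} M. C. N. Cheng, I. Coman, V. Fantini and C. Rella, \emph{Modular resurgent structures for vectors}, arXiv:2608.08902.

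\bibitem{chicharro} D. Chicharro Gordo, \emph{Strange identities for torus knots}, arXiv:2612.41011.

\bibitem{cg} O. Costin and S. Garoufalidis, \emph{Resurgence of the Kontsevich--Zagier series}, Ann. Inst. Fourier \textbf{61} (2011), 1225--1258.

\bibitem{cfgow} S. Crew, V. Fantini, A. Goswami, R. Osburn and C. Wheeler, \emph{Resurgence, Habiro elements and strange identities}, Commun. Number Theory Phys. \textbf{19} (2025), 289--317, arXiv:2304.07001.

\bibitem{ecalle} J. \'Ecalle, \emph{Les fonctions r\'esurgentes}, I--III, Publ. Math. Orsay, 1981, 1985.

\bibitem{habiro} K. Habiro, \emph{Cyclotomic completions of polynomial rings}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1127--1146.

\bibitem{hlss} L. Han, Y. Li, D. Sauzin and S. Sun, \emph{Resurgence and partial theta series}, Funct. Anal. Appl. \textbf{57} (2023), 248--265; numbering as in arXiv:2112.15223.

\bibitem{hl} V. Huynh and T. T. Q. L\^e, \emph{On the colored Jones polynomial and the Kashaev invariant}, J. Math. Sci. \textbf{146} (2007), 5490--5504.

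\bibitem{mr} E. McSpirit and L. Rolen, \emph{Quantum modular forms and resurgence}, arXiv:2505.00799.

\bibitem{dlmf} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{zagier} D. Zagier, \emph{Vassiliev invariants and a strange identity related to the Dedekind eta-function}, Topology \textbf{40} (2001), 945--960.

\end{thebibliography}

\end{document}
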